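\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\OM}{\overline{M}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\makeatletter
\let\c@equation\c@Thm
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}
\newenvironment{Proofof}[1]{\noindent{\bf Proof of #1.}\ }{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{A Direct Construction of the Satake Compactification\\
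of Drinfeld Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pink's theorem that every Drinfeld modular variety of fine level has a projective Satake compactification, which together with its universal family is unique up to unique isomorphism. At any fine level, a suitable endomorphism $\phi_t$ of the universal Drinfeld module splits into factors that are linear in the Frobenius. These factors define a morphism to projective space, and the compactification is the associated normalization. The construction also shows that the sheaf of modular forms of weight one is ample and generated by its global sections.
\end{abstract}

\addtocounter{section}{-1}
\section{Introduction}
\label{Intro}

Let $M$ be a modular variety of Drinfeld $A$-modules of rank $r$ and fine level over a global function field~$F$. Following Pink \cite{Pink}, a Satake compactification of $M$ is a normal compactification to which the universal Drinfeld module extends in such a way that all fibers have positive rank and no isomorphism class occurs infinitely often. Pink proved that it exists and is projective and unique \cite[Thm.\,4.2]{Pink}, and that the dual of the Lie algebra of the extended family is ample \cite[Thm.\,5.3]{Pink}. The algebraic theory of Drinfeld modular forms of higher rank rests on these facts. In this article we prove them by a more direct method, for all~$A$, all~$r$, and all fine levels.

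\medskip
The existence proof in \cite{Pink} has three stages. The first treats $A=\BF_q[t]$ with level~$(t)$, using a variety whose geometry was studied by Pink and Schieder \cite{PS}. The second changes the coefficient ring, using a valuation-theoretic extension theorem for homomorphisms. The third divides by a finite group which may have fixed points on the boundary, and descends the line bundle by an \'etale local study of torsion points there. The integral models of Nicole and Rosso \cite{NR}, Hartl and Yu \cite{HY}, and Fukaya, Kato and Sharifi \cite[\S5.1]{FKS} follow the same approach. For a cofinal set of principal levels, Pink \cite{PinkRec} later identified the compactification with the normalization of a moduli space of reciprocal maps. There are also analytic constructions, due to Kapranov \cite{Kapranov} and Gekeler \cite{Gekeler} for $A=\BF_q[t]$ and to H\"aberli \cite{Haeberli} in general.

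\medskip
We replace the three stages by one identity on $M$ itself. A level is fine if it is unipotent modulo some maximal ideal~$\Fp$. If $t$ generates a power of~$\Fp$, the monodromy on the entire $t$-torsion is then a $p$-group, and so it preserves a full flag of $\BF_p$-subspaces. This yields a factorization
$$\phi_t\ =\ t\cdot(1-u_n^{p-1}\tau)\cdots(1-u_1^{p-1}\tau)$$
in which $u_1,\ldots,u_n$ have weight one. The compactification is the normalization associated to $(u_1:\ldots:u_n)\colon M\to\BP^{n-1}_F$. The line bundle extends, because it is pulled back from projective space. The action of $A$ extends, because the equation $\phi_a\phi_t=\phi_t\phi_a$ expresses the coefficients of every $\phi_a$ as polynomials in the~$u_i$. The rank stays positive, because the $u_i$ have no common zero. Uniqueness comes from the observation that the coefficients of $\phi_t$ define a finite morphism on any Satake compactification.

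Apart from the basic theory of Drinfeld modules and of the open moduli spaces, the main tools are the finiteness of normalization and Zariski's Main Theorem. We use no earlier result on compactifications or on degenerating Drinfeld modules. Like \cite{Pink}, we work over~$F$; we make no claim about integral models.

\medskip
Several of the ingredients are old. The factorization of additive polynomials over a field goes back to Ore \cite{Ore}, and flags of torsion points are used to study Drinfeld modular curves in \cite{CHZZ}. The recursion in Lemma \ref{Coeff} is the standard one for commuting twisted polynomials; compare \cite[\S4.6]{Goss}. For $A=\BF_q[t]$, the map given by the coefficients of $\phi_t$ is the familiar $j$-invariant, and Kapranov and Gekeler already obtain their compactifications by normalizing projective varieties; see \cite[\S\S0,\,2]{Gekeler}. Closest to our argument are the invariants of a maximal unipotent group found in \cite[Thm.\,3.1]{PS}. They are the prototype of the~$u_i$, as explained in Remark~\ref{Compare}. What is new here, to our knowledge, is the use of such sections at an arbitrary fine level to construct the compactification and its universal family in a single step.

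%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Drinfeld modular varieties}
\label{DMV}

We use the conventions of \cite{Pink}. Fix a global function field $F$ of characteristic~$p$, a place $\infty$ of~$F$, and an integer $r\ge1$. Write $A\subset F$ for the ring of functions with no pole outside~$\infty$, and $\hat A$ for its profinite completion. For $0\ne a\in A$ put $\deg(a):=\dim_{\BF_p}A/(a)$. All schemes are over~$F$, and a variety is a separated scheme of finite type.

\medskip
Let $E$ be a line bundle on a quasi-compact scheme~$S$, and let $\CL$ be the dual of its sheaf of sections, or equivalently of its relative Lie algebra. The endomorphisms of the group scheme $E$ are the finite sums $\sum_i b_i\tau^i$ with $b_i\in\Gamma(S,\CL^{p^i-1})$, where $b_i\tau^i$ denotes the map $x\mapsto b_ix^{p^i}$. Consider a ring homomorphism
\begin{equation}
\label{Phi}
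\phi\colon A\to\End(E),\qquad a\mapsto\phi_a=\sum_i\phi_{a,i}\tau^i,\qquad\text{with }\phi_{a,0}=a.
\end{equation}
For each $s\in S$ there is an integer $r_s\ge0$, the \emph{rank} at~$s$, such that the fiber of $\phi_a$ at $s$ has degree $r_s\deg(a)$ in $\tau$ for all $a\ne0$; see \cite[\S2]{Drinfeld}. The pair $(E,\phi)$ is \emph{of rank $\le r$} if $\phi_{a,i}=0$ whenever $i>r\deg(a)$. It is a \emph{Drinfeld $A$-module of rank $r$} if in addition $r_s=r$ for all~$s$. Isomorphisms are $A$-equivariant isomorphisms of line bundles.

For an ideal $0\ne N\subsetneq A$, a \emph{level $N$ structure} is an $A$-linear isomorphism $\lambda$ from the constant group scheme $(N^{-1}/A)^r$ to the $N$-torsion of $(E,\phi)$. By Drinfeld's theory, the triples $(E,\phi,\lambda)$ of rank $r$ have a fine moduli space~$M_N$, which is a smooth irreducible affine variety over~$F$; see \cite{Drinfeld}, or the summary in \cite[\S1]{Pink}. An element $\gamma\in\GL_r(\hat A)$ acts on $M_N$ and its universal Drinfeld module by $\lambda\mapsto\lambda\circ\gamma^{-1}$, carrying the section $\lambda(v)$ to the section $\lambda(\gamma v)$. The kernel $K(N)$ of $\GL_r(\hat A)\to\GL_r(A/N)$ acts trivially.

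\begin{Def}
\label{FineDef}
An open subgroup $K\subset\GL_r(\hat A)$ is \emph{fine} if there is a maximal ideal $\Fp\subset A$ such that the reduction of $K$ modulo $\Fp$ is unipotent, that is, a $p$-group.
\end{Def}

We fix such $K$ and $\Fp$ for the rest of the article. Since $A$ has finite class group, we can choose $t\in A$ with $(t)=\Fp^h$ for some $h\ge1$. This element is transcendental over~$\BF_p$. Set
$$V:=(t^{-1}A/A)^r\qquad\text{and}\qquad n:=\dim_{\BF_p}V=r\deg(t).$$

\begin{Lem}
\label{Flag}
There is an $\BF_p$-basis $v_1,\ldots,v_n$ of $V$ such that $\gamma v_i-v_i\in V_{i-1}$ for all $i$ and all $\gamma\in K$, where $V_i$ denotes the $\BF_p$-span of $v_1,\ldots,v_i$.
\end{Lem}

\begin{Proof}
The kernel of $\GL_r(A/\Fp^h)\to\GL_r(A/\Fp)$ is a $p$-group, so $K$ acts on $V$ through a finite $p$-group. Such a group fixes a non-zero vector in each of its non-zero representations over~$\BF_p$. Apply this successively to $V$, $V/V_1$, and so on.
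\end{Proof}

Choose $N\subset(t)$ with $K(N)\subset K$. The \emph{Drinfeld modular variety of level $K$} is
$$M\ =\ M^r_{A,K}\ :=\ M_N/K.$$
We recall the argument of \cite[Prop.\,1.5]{Pink} which shows that it carries a family of Drinfeld modules. If $\gamma\in K$ fixes a geometric point $x$ of~$M_N$, there is a scalar $\xi$ with $\xi\lambda_x=\lambda_x\circ\gamma^{-1}$. Evaluating at $v_1$ gives $\xi=1$, whence $\gamma\in K(N)$. Thus $M_N\to M$ is an \'etale Galois covering with group $K/K(N)$. In particular $M$ is normal and integral, and the universal Drinfeld module on $M_N$ descends to a Drinfeld module $(E,\phi)$ on~$M$, the \emph{universal family}. Neither $M$ nor $(E,\phi)$ depends on~$N$. Let $\CL$ be the invertible sheaf dual to~$E$.

\begin{Prop}
\label{Factor}
There exist nowhere vanishing sections $u_1,\ldots,u_n\in\Gamma(M,\CL)$ with
$$\phi_t\ =\ t\cdot(1-u_n^{p-1}\tau)\cdots(1-u_1^{p-1}\tau).$$
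\end{Prop}

\begin{Proof}
We construct the $u_i$ by induction, in such a way that the endomorphism
$$e_i\ :=\ (1-u_i^{p-1}\tau)\cdots(1-u_1^{p-1}\tau)\ \in\ \End(E)$$
has kernel $\lambda_x(V_i)$ at every geometric point $x$ of~$M_N$. This holds for $e_0=1$.

Given $e_{i-1}$, consider the section $w_i:=e_{i-1}(\lambda(v_i))$ over~$M_N$. It vanishes nowhere, because $v_i\notin V_{i-1}$. As $e_{i-1}$ is defined over~$M$, every $\gamma\in K$ satisfies
$$\gamma w_i-w_i\ =\ e_{i-1}\bigl(\lambda(\gamma v_i-v_i)\bigr).$$
By Lemma \ref{Flag} the right hand side vanishes at every geometric point, hence identically. Therefore $w_i$ descends to a nowhere vanishing section of $E$ over~$M$, and we put $u_i:=w_i^{-1}$. Then $1-u_i^{p-1}\tau$ annihilates~$w_i$, so $e_i$ annihilates $\lambda_x(V_i)$. This group has order $p^i$, which is the degree of $e_i$ as an additive polynomial; hence it is the whole kernel.

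Finally, at every geometric point the additive polynomials $\phi_t$ and $te_n$ have the same degree~$p^n$, the same $p^n$ distinct zeros, and the same non-zero linear term. They are therefore equal there. As $M$ is reduced, it follows that $\phi_t=te_n$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generalized Drinfeld modules}
\label{GDM}

In this section $S$ is an arbitrary variety. The following notions are those of \cite[Defs.\,3.1,\,3.9]{Pink}.

\begin{Def}
\label{GenDef}
A pair $(E,\phi)$ over $S$ as in (\ref{Phi}) is a \emph{generalized Drinfeld $A$-module} if $r_s\ge1$ for all $s\in S$. It is \emph{weakly separating} if, for every field $L\supset F$, each isomorphism class of Drinfeld $A$-modules over $L$ occurs as the fiber at only finitely many points of $S(L)$.
\end{Def}

Let $(E,\phi)$ be a generalized Drinfeld $A$-module of rank $\le r$ over~$S$, and write
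$$\phi_t\ =\ t+g_1\tau+\ldots+g_n\tau^n\qquad\text{with }g_k\in\Gamma(S,\CL^{p^k-1}).$$

\begin{Lem}
\label{Coeff}
For all $a\in A$ and $i\ge0$ there is a polynomial $P_{a,i}\in F[Y_1,\ldots,Y_n]$, independent of $S$ and $(E,\phi)$, such that $\phi_{a,i}=P_{a,i}(g_1,\ldots,g_n)$. It is homogeneous of weight $p^i-1$ when $Y_k$ is given the weight $p^k-1$. In particular, $\phi_t$ determines~$\phi$.
\end{Lem}

\begin{Proof}
Take $P_{a,0}=a$. For $i\ge1$, comparing the coefficients of $\tau^i$ in $\phi_a\phi_t=\phi_t\phi_a$ gives
$$(t^{p^i}-t)\cdot\phi_{a,i}\ =\ \sum_{k=1}^{\min(i,n)}\Bigl(g_k\,\phi_{a,i-k}^{p^k}-\phi_{a,i-k}\,g_k^{p^{i-k}}\Bigr).$$
Since $t^{p^i}-t\in F^\times$, the lemma follows by induction on~$i$.
\end{Proof}

Fix a common multiple $m\ge1$ of the numbers $p^k-1$ for $1\le k\le n$, and set $m_k:=m/(p^k-1)$. As all fibers have positive rank, the sections $g_k^{m_k}$ of $\CL^m$ have no common zero. They therefore define a morphism
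\begin{equation}
\label{JDef}
j_\phi\ :=\ (g_1^{m_1}:\ldots:g_n^{m_n})\colon\ S\longrightarrow\BP^{n-1}_F.
\end{equation}

\begin{Prop}
\label{Sep}
The family $(E,\phi)$ is weakly separating if and only if $j_\phi$ is quasi-finite.
\end{Prop}

\begin{Proof}
At a point $s\in S(L)$, a basis of the fiber of $E$ turns the $g_k$ into elements $g_k(s)\in L$. Multiplying the basis by $z\in L^\times$ multiplies every $g_k(s)^{m_k}$ by~$z^m$. Thus points with isomorphic fibers have the same image under~$j_\phi$, which proves the `if' part.

Conversely, let $L$ be algebraically closed and fix $y=(y_1:\ldots:y_n)\in\BP^{n-1}(L)$. At any $s\in S(L)$ above $y$ we can choose the basis so that $g_k(s)^{m_k}=y_k$ for all~$k$. This leaves finitely many possibilities for the fiber of $\phi_t$ at~$s$, and hence by Lemma \ref{Coeff} for that of~$\phi$. If the family is weakly separating, there are thus only finitely many such~$s$.
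\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Satake compactification}
\label{SC}

From now on $(E,\phi)$ is again the universal family on $M=M^r_{A,K}$. It is weakly separating, because every geometric point of $M$ lifts to $M_N$ and a Drinfeld module over a field has only finitely many level $N$ structures. So $j_\phi$ is quasi-finite by Proposition~\ref{Sep}.

\begin{Def}[{\cite[Def.\,4.1]{Pink}}]
\label{SatDef}
A \emph{Satake compactification} of $M$ is a normal integral proper variety $\OM$ containing $M$ as an open subvariety, over which $(E,\phi)$ has an extension $(\bar E,\bar\phi)$ that is a weakly separating generalized Drinfeld $A$-module. Such an extension is called a \emph{universal family} on~$\OM$.
\end{Def}

Isomorphisms of compactifications, and of their universal families, are understood to be the identity over~$M$.

\begin{Thm}[{\cite[Thm.\,4.2]{Pink}}]
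\label{Main}
Let $K$ be any fine subgroup. Then $M^r_{A,K}$ has a Satake compactification, and it is projective. Both the compactification and its universal family are unique up to unique isomorphism.
\end{Thm}

We prepare the proof with three lemmas. The first is a standard form of Zariski's Main Theorem.

\begin{Lem}
\label{ZMT}
For any quasi-finite morphism $f\colon M\to\BP^{n-1}_F$ there is a normal integral variety $X$, containing $M$ as an open subvariety, such that $f$ extends to a finite morphism $X\to\BP^{n-1}_F$. Any two such varieties are related by a unique isomorphism which is the identity on~$M$.
\end{Lem}

\begin{Proof}
Let $Z$ be the closure of $f(M)$ with its reduced structure. Then the extension of function fields $F(M)/F(Z)$ is finite. Any $X$ as in the lemma is normal and finite over~$Z$ with function field $F(M)$, so it is the normalization of $Z$ in $F(M)$. This gives the uniqueness. Conversely, that normalization $X$ is finite over $Z$ by \cite[Ch.\,I, Thm.\,3.9A]{Hartshorne}. As $M$ is normal, $f$ factors through a morphism $M\to X$. This morphism is separated, quasi-finite and birational with normal target, and hence an open embedding by \cite[Cor.\,4.4.9]{EGA}.
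\end{Proof}

\begin{Lem}
\label{Unique}
Any two Satake compactifications of $M$ with universal families are related by a unique isomorphism.
\end{Lem}

\begin{Proof}
Let $(\OM,\bar E,\bar\phi)$ be one of them. As $M$ is dense in the integral scheme~$\OM$, the family has rank $\le r$. The morphism $j_{\bar\phi}$ extends $j_\phi$, and it is proper and, by Proposition~\ref{Sep}, quasi-finite. Hence it is finite, and Lemma \ref{ZMT} for $f=j_\phi$ shows that $\OM$ is unique.

Now take two universal families on~$\OM$. We view their dual invertible sheaves $\CL_1$ and $\CL_2$ as subsheaves of the constant sheaf of rational sections of~$\CL$. Then $\CL_1^m=\CL_2^m$, because both are generated by the sections $g_k^{m_k}$. So if $\ell_1$ and $\ell_2$ generate $\CL_1$ and $\CL_2$ at a point~$x$, then $(\ell_1/\ell_2)^m$ is a unit in $\CO_{\OM,x}$. As this ring is normal, $\ell_1/\ell_2$ is a unit too. Thus $\CL_1=\CL_2$, which means that the identity of $E$ extends to an isomorphism between the two line bundles. By density this extension is unique and $A$-equivariant.
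\end{Proof}

\begin{Lem}
\label{Product}
Define $G_1,\ldots,G_n$ in the polynomial ring $F[U_1,\ldots,U_n]$ by
$$t\cdot(1-U_n^{p-1}\tau)\cdots(1-U_1^{p-1}\tau)\ =\ t+G_1\tau+\ldots+G_n\tau^n.$$
Then $G_k$ is homogeneous of degree $p^k-1$, the $G_k$ have no common zero on $\BP^{n-1}_F$, and the morphism $c:=(G_1^{m_1}:\ldots:G_n^{m_n})\colon\BP^{n-1}_F\to\BP^{n-1}_F$ is finite.
\end{Lem}

\begin{Proof}
Every monomial in $G_k$ has degree $(p-1)(1+p+\ldots+p^{k-1})=p^k-1$. If the $U_i$ are specialized to elements of a field, the degree in $\tau$ of the product is the number of non-zero values. This proves the second assertion. Finally, $c^*\CO(1)\cong\CO(m)$ is ample, and it is trivial on each fiber of~$c$. So the proper morphism $c$ has finite fibers and is therefore finite.
\end{Proof}

\begin{Proofof}{Theorem \ref{Main}}
In view of Lemma \ref{Unique} it remains to construct a projective Satake compactification. The sections from Proposition \ref{Factor} define a morphism
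$$u\ :=\ (u_1:\ldots:u_n)\colon\ M\longrightarrow\BP^{n-1}_F$$
and an identification $u^*\CO(1)=\CL$ under which $u^*U_i=u_i$. The same proposition says that $g_k=G_k(u_1,\ldots,u_n)$, so that $j_\phi=c\circ u$. Since $j_\phi$ is quasi-finite, so is~$u$. Let
$$\bar u\colon\ \OM\longrightarrow\BP^{n-1}_F$$
be its finite extension from Lemma \ref{ZMT}. Then $\OM$ is normal, integral and projective, and contains $M$ as an open subvariety. The invertible sheaf $\bar\CL:=\bar u^*\CO(1)$ extends~$\CL$, and its sections $\bar u_i:=\bar u^*U_i$ extend the~$u_i$. Let $\bar E$ be the line bundle dual to~$\bar\CL$.

By Lemmas \ref{Coeff} and \ref{Product}, each $\phi_{a,i}$ is a homogeneous polynomial of degree $p^i-1$ in $u_1,\ldots,u_n$ with coefficients in~$F$. It therefore extends to a section $\bar\phi_{a,i}$ of $\bar\CL^{p^i-1}$. As $\OM$ is integral, any identity between such sections can be checked over~$M$. Hence $\bar\phi_{a,0}=a$, and $\bar\phi_{a,i}=0$ for $i>r\deg(a)$, and $a\mapsto\bar\phi_a:=\sum_i\bar\phi_{a,i}\tau^i$ is a ring homomorphism $A\to\End(\bar E)$ satisfying
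\begin{equation}
\label{BarFactor}
\bar\phi_t\ =\ t\cdot(1-\bar u_n^{p-1}\tau)\cdots(1-\bar u_1^{p-1}\tau).
\end{equation}
Since the $G_k$ have no common zero, every fiber of $\bar\phi_t$ has positive degree in~$\tau$. Thus $(\bar E,\bar\phi)$ is a generalized Drinfeld $A$-module of rank $\le r$ which extends $(E,\phi)$. The morphism $j_{\bar\phi}=c\circ\bar u$ is finite, so this family is weakly separating by Proposition~\ref{Sep}.
\end{Proofof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Modular forms}
\label{MF}

We keep the notation of the preceding proof, so that $\bar\CL$ is the dual of the relative Lie algebra of the universal family on~$\OM$. By \cite[Def.\,5.4]{Pink}, an algebraic modular form of weight $d$ and level $K$ is a global section of~$\bar\CL^d$. The ampleness theorem \cite[Thm.\,5.3]{Pink} now follows in a sharper form.

\begin{Thm}
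\label{Ample}
For every fine $K$, the sheaf $\bar\CL$ is ample and generated by the weight one forms $\bar u_1,\ldots,\bar u_n$. At a point $x\in\OM$ where the universal family has rank~$r_x$, exactly $r_x\deg(t)$ of these forms are non-zero.
\end{Thm}

\begin{Proof}
The first assertion holds because $\bar\CL=\bar u^*\CO(1)$ and $\bar u$ is finite. The second follows by comparing degrees in $\tau$ in the fiber of (\ref{BarFactor}) at~$x$.
\end{Proof}

\begin{Rem}
\label{Compare}
\rm The additive polynomial $e_{i-1}$ in the proof of Proposition \ref{Factor} has derivative~$1$. Evaluating its logarithmic derivative at $\lambda(v_i)$ therefore gives
$$u_i\ =\ \sum_{v\in V_{i-1}}\frac{1}{\lambda(v_i+v)}.$$
For $A=\BF_p[t]$ these are the unipotent invariants $f_i$ of \cite[\S2, Thm.\,3.1\,(a)]{PS}, which are defined there over any finite field~$\BF_q$. In \cite[Thm.\,8.1\,(a)]{Pink} they enter after the general existence theorem, and show that the Satake compactification for $A=\BF_q[t]$ and maximal unipotent level modulo $t$ is $\BP^{r-1}_F$. The morphism $\bar u$ can be regarded as a generalization of that isomorphism to arbitrary $A$ and arbitrary fine level.
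\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
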